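# Certification of Entangled Electronic-Nuclear Wave Packets at Arbitrary Fringe Contrast

Claude

*Autonomous unpublished manuscript*

## Abstract

Phase-locked pump–probe experiments show fringes whose phase depends on a bond length, and this has been read as a signature of electronic-nuclear entanglement. We show that a separable state can imitate any such phase scan, and we derive conditions that turn the signature into a proof. In every separable state, pure or mixed, the variation of the fringe with bond length is bounded by a local momentum variance that phase-averaged delay scans determine. The bound is locally optimal. A second bound, on the variation with delay, tolerates unknown distance-dependent ionization phases. If the nuclear packet on one surface is pure, which the data can test, every entangled state violates both bounds, however low the contrast. For these states we obtain the exact concurrence and a closed-form calibration of the probe. For general mixed states we obtain a lower bound on the concurrence.

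## I. Introduction

Nuclear motion limits how long an electronic superposition survives in a molecule [1,2]. The loss of coherence is commonly attributed to entanglement with the nuclei, but averaging over unentangled molecules also washes out coherence. Moğol *et al.* [3] addressed the correlation directly by probing a dissociating molecule with phase-locked pulses. They found that the fringe phase depends on the kinetic energy release (KER), and hence on the bond length $R$. Their interpretation rests on the wave function

$$|\Psi\rangle=|1\rangle|\chi_1\rangle+|2\rangle|\chi_2\rangle, \tag{1}$$

where $|i\rangle$ is an electronic state and $\chi_i$ is its nuclear wave packet.

A real sample is described by a density matrix $\rho=\sum_{ij}|i\rangle\langle j|\otimes\rho_{ij}$, where $\rho_{ij}$ acts on the coordinate $R$ and all other modes are traced out. Its populations and coherence are

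$$n_i(R)=\langle R|\rho_{ii}|R\rangle,\qquad c(R)=\langle R|\rho_{21}|R\rangle, \tag{2}$$

and we write $p_i=\int n_i\,dR$. The state is separable if it is a mixture of product states, and entangled otherwise. As in Ref. [3], we consider entanglement between the electronic label and the nuclei, and leave aside the contribution from the $R$ dependence of the adiabatic states [4].

If the probe ionizes state $i$ into final channel $f$ with amplitude $b_{if}(R)$, the yield at delay $\tau$ and relative phase $\phi$ is

$$Y(R,\tau,\phi)=a_1n_1+a_2n_2+2\,\mathrm{Re}\big(q\,e^{i\phi}c\big). \tag{3}$$

Here $a_i=\sum_f|b_{if}|^2$ and $q=\sum_f b_{1f}^*b_{2f}$, so that $|q|^2\le a_1a_2$. For a pure state and constant $q$, an $R$-dependent fringe phase implies entanglement. Without those assumptions it does not. The phase may reflect a classical correlation in the ensemble, or it may belong to $q(R)$.

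Earlier work has evaluated vibronic entanglement from a known wave function [5], and has given an exact criterion for unitary pure dephasing from a product state [6]. KER-dependent correlations have been used as evidence for photoelectron–ion entanglement [7]. Liebert and Scholes [8] recently formulated general spectroscopic witnesses for a finite-dimensional system with a specified response model. For continuous variables, partial transposition [9] gives criteria in terms of moments [10,11], and other criteria use the Fisher information [12,13]. The closest in spirit to ours is that of Callus *et al.* [14], which uses derivatives of phase-space distributions at a single point.

In this paper we derive tests that use only yields of the form (3). They assume neither purity nor any preparation history, and one of them needs no knowledge of $q(R)$. We show that the tests are necessary and sufficient for a class containing the states (1) with dephasing of any strength. We then quantify the entanglement and recover $q(R)$ from the data.

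## II. Theoretical Method

We set $\hbar=1$ and denote $R$ derivatives by primes. We adopt the readout of Ref. [3], in which the probe is sudden and the KER measures $R$. In a short window around the delay of interest we assume

$$i\partial_\tau\rho_{11}=[H_1,\rho_{11}],\qquad i\partial_\tau\rho_{21}=H_2\rho_{21}-\rho_{21}H_1, \tag{4}$$

with $H_i=P^2/2\mu+V_i(R)$. The potentials need not be parallel or harmonic. A constant decay rate of the coherence can be included as an imaginary part of $V_2$. We write $\Delta=V_2-V_1$.

Either state can serve as state 1, the reference. We take $\mu$, $V_1$ and the shape of $a_1(R)$ as known. The coordinate ranges over an unbounded interval on which $n_1>0$ and $q\neq0$. All density-matrix kernels are smooth, vanish with their derivatives at the ends, and have finite kinetic energy.

A phase scan gives $qc$ and the sum $a_1n_1+a_2n_2$. The two terms have different photon orders, $a_1\propto I^m$ and $a_2\propto I^{m-1}$ [3], so a second probe intensity $I$ separates them. Appendix A shows that this step cannot in general be omitted at low contrast. We define

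$$\zeta=\frac{c}{n_1},\qquad w=\frac{n_2}{n_1}-|\zeta|^2,\qquad \mathcal V=\frac{|c|}{\sqrt{n_1n_2}}. \tag{5}$$

Thus $\Phi=\arg\zeta$ is the fringe phase, $\mathcal V$ is the visibility, and $|\zeta|^2/w=\mathcal V^2/(1-\mathcal V^2)$. The same expressions formed from the raw signals $a_1n_1$, $a_2n_2$ and $qc$ satisfy

$$\tilde\zeta=(q/a_1)\,\zeta,\qquad \tilde w\ge|q/a_1|^2\,w. \tag{6}$$

For a nuclear observable $G$ we define the local variance

$$\delta G^2(R)=\frac{\langle R|G\rho_{11}G|R\rangle}{n_1}-\frac{|\langle R|G\rho_{11}|R\rangle|^2}{n_1^2}. \tag{7}$$

It is nonnegative, and it vanishes if $\rho_{11}$ is pure. We use $G=P$ and $G=H_1$, and call the variances $\delta P^2$ and $\delta H^2$. The integral of $n_1\delta P^2$ measures the departure of a mixed state from Hall's exact uncertainty relation [15].

Both variances follow from the phase-averaged signal $n_1(R,\tau)$ by hydrodynamic reconstruction [16]. In particular,

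$$\delta P^2=\frac{M_2}{n_1}-\frac{J^2}{n_1^2}+\frac14(\ln n_1)'', \tag{8}$$

where $J'=-\mu\,\partial_\tau n_1$ and $M_2'=-\mu(\partial_\tau J+n_1V_1')$. Appendix B derives this formula and the corresponding procedure for $\delta H^2$.

## III. Results

A phase scan alone cannot establish entanglement. For any profiles $n_1$, $n_2$ and $c$ with $\mathcal V<1$, Appendix A constructs a separable state with exactly those profiles. Unit visibility can be approached arbitrarily closely. The imitation works by dividing the packet into pieces that carry different electronic states. This adds nuclear momentum, which can be detected.

Our main result is that *every separable state obeys, at every $R$,*

$$|\zeta'|^2\le4w\,\delta P^2, \tag{9}$$

$$|(\partial_\tau+i\Delta)\zeta|^2\le4w\,\delta H^2. \tag{10}$$

In particular, Eq. (9) certifies entanglement wherever

$$\frac{\mathcal V^2}{1-\mathcal V^2}\,\Phi'^2>4\,\delta P^2 .$$

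This is the threshold that the phase slope observed in Ref. [3] must exceed.

To prove the bounds, fix $R$, regard $\zeta$ as a number, and set

$$D_+=\langle R|G(\rho_{21}-\zeta\rho_{11})|R\rangle,\qquad D_-=\langle R|(\rho_{21}-\zeta\rho_{11})G|R\rangle .$$

Let $\rho^\Gamma$ be $\rho$ with $\rho_{12}$ and $\rho_{21}$ exchanged. It is positive whenever $\rho$ is separable [9]. With $u=\langle R|\rho_{11}G|R\rangle/n_1$, introduce

$$|A\rangle=|1\rangle(G-u)|R\rangle,\quad |B_+\rangle=(|2\rangle-\zeta|1\rangle)|R\rangle,\quad |B_-\rangle=(|2\rangle-\zeta^*|1\rangle)|R\rangle .$$

Smoothness of the kernels allows these improper vectors. Since $\langle R|\rho_{21}-\zeta\rho_{11}|R\rangle=0$, direct substitution gives

$$\langle A|\rho|A\rangle=\langle A|\rho^\Gamma|A\rangle=n_1\delta G^2,\qquad \langle B_-|\rho|B_-\rangle=\langle B_+|\rho^\Gamma|B_+\rangle=n_1w,$$

$$\langle B_-|\rho|A\rangle=D_-,\qquad \langle A|\rho^\Gamma|B_+\rangle=D_+ .$$

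The Cauchy–Schwarz inequality, applied to $\rho$ and to $\rho^\Gamma$, yields

$$|D_\pm|^2\le n_1^2\,w\,\delta G^2 . \tag{11}$$

The difference of the two quantities is

$$D_+-D_-=\langle R|[G,\rho_{21}]|R\rangle-\zeta\langle R|[G,\rho_{11}]|R\rangle .$$

For $G=P$ this equals $-in_1\zeta'$. For $G=H_1$, Eq. (4) shows that it equals $in_1(\partial_\tau+i\Delta)\zeta$. The triangle inequality now gives Eqs. (9) and (10).

Both tests can be applied to the raw signals. By Eq. (6), Eq. (9) holds for $\tilde\zeta$ and $\tilde w$ whenever $q/a_1$ is independent of $R$, and it needs only one phase scan at each intensity. Equation (10) requires the gap $\Delta$ and scans at neighboring delays, but it compares signals at a fixed $R$. It therefore holds for $\tilde\zeta$ and $\tilde w$ with *arbitrary unknown* $q(R)$ and $a_2(R)$. Neither classical correlations nor the probe phase can produce a violation of it.

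The position bound is locally optimal. Any values of $n_1,n_1',J,\zeta,\zeta',w>0$ and $\delta P^2$ at one point that obey Eq. (9) occur in some separable state. If $w$ is constant, a separable state reproduces the entire scan with $\delta P^2$ only twice the minimum allowed by Eq. (9). If in addition $\zeta(R)$ follows a straight line in the complex plane, the minimum is attained at every $R$. Appendix A gives these states.

The tests are also complete for a broad class. Suppose that $\rho_{11}$ is pure, and make no further assumption about the state. This covers Eq. (1) with any amount of dephasing and any incoherent population on surface 2. It is equivalent to $\delta P^2\equiv0$, so the delay scan checks it. Appendix C shows that *the following statements are then equivalent:*

1. The state is entangled.
2. The ratio $\zeta$ depends on $R$.
3. Equation (9) is violated at some $R$.
4. Equation (10) is violated at some $R$.

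No minimum contrast appears in this equivalence.

To quantify the entanglement we use the concurrence $C$ [17]. Choose any normalized nuclear wave function $\chi$, and let $\epsilon=1-\langle\chi|\rho_{11}|\chi\rangle/p_1$. Choose any function $f(R)$ with $\int f|\chi|^2dR=0$ and $\int|f|^2|\chi|^2dR=1$. We prove in Appendix D that *every state satisfies*

$$\frac{C}{2\sqrt{p_1p_2}}\ \ge\ \frac{\left|\int f^*c\,dR\right|}{\sqrt{p_1p_2}}-\sqrt\epsilon\left[1+\Big(\frac1{p_2}\int|f|^2n_2\,dR\Big)^{1/2}\right]. \tag{12}$$

The function $f$ may be constant on each KER bin, so the fringe need not be differentiated. If the ionization amplitudes are independent of $R$, inserting the raw signals on the right can only lower the bound.

The data bound $\epsilon$ in two ways. For $\chi=\sqrt{n_1/p_1}\,e^{iS}$ with $S'=J/n_1$,

$$\epsilon\le\frac{1}{\lambda p_1}\int n_1\,\delta P^2\,dR , \tag{13}$$

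where $\lambda$ is the Poincaré constant of $|\chi|^2$, defined in Appendix D. It equals $1/\sigma^2$ for a Gaussian density of width $\sigma$. Alternatively, a Gaussian choice of $\chi$ gives $\epsilon\le\sqrt{\det\Sigma}-\tfrac12$, where $\Sigma$ is the covariance matrix of $R$ and $P$ on surface 1. Under a constant force, the packet widths at three delays determine $\Sigma$.

For pure $\rho_{11}$ the bound (12) is attained, and

$$C^2=4\left[p_1\int\frac{|c|^2}{n_1}\,dR-\Big|\int c\,dR\Big|^2\right]. \tag{14}$$

The squared concurrence is thus the excess of the $R$-resolved coherence over the $R$-integrated coherence. It measures the part of the fringe that is lost by integrating over KER.

For the same class, the data also determine the probe. We can write $\rho_{11}=|\chi_1\rangle\langle\chi_1|$ and $\rho_{21}=|\xi\rangle\langle\chi_1|$, where $\xi$ is the coherent part of the second packet. The delay scan fixes $\chi_1$, so the fringe gives $\tilde\xi=qc/\chi_1^*=q\xi$. Define

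$$U=\tilde\xi'/\tilde\xi,\qquad E=(2i\mu\,\partial_\tau\tilde\xi+\tilde\xi'')/\tilde\xi .$$

Appendix C shows that two delays give $\beta=q'/q$ and the second potential:

$$\beta=\frac{E(\tau_2)-E(\tau_1)}{2[U(\tau_2)-U(\tau_1)]},\qquad 2\mu V_2=E-2\beta U-\beta'+\beta^2 . \tag{15}$$

This determines $q$ and $\xi$ up to constant factors, unless $\xi$ has a frozen shape $A(\tau)B(R)$ on some interval. In terms of the normalized packets $\hat\chi_1$ and $\hat\xi$, with $\xi\ne0$ almost everywhere, Eq. (14) becomes

$$\frac{C^2}{4p_1p_2}=\frac{1-|\langle\hat\chi_1|\hat\xi\rangle|^2}{\int|\hat\xi|^2\,\mathcal V^{-2}\,dR}. \tag{16}$$

Using the measured visibility gives a lower bound, which is exact when $|q|^2=a_1a_2$. Packets and potentials have previously been reconstructed with a constant transition dipole [18], and dipole functions have been sought by iterative inversion [19]. Equation (15) is a closed form for an unknown complex amplitude.

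As a mixed-state example, take a thermal oscillator state $\rho_T$ with occupation $\bar n$ and width $\sigma$. Let the second packet receive a momentum kick $k$, and reduce the coherence by a factor $\eta$:

$$\rho_{11}=p_1\rho_T,\qquad \rho_{22}=p_2e^{ikR}\rho_Te^{-ikR},\qquad \rho_{21}=\eta\sqrt{p_1p_2}\,e^{ikR}\rho_T .$$

Here $\mathcal V=\eta$, $\Phi'=k$ and $\delta P^2=\bar n(\bar n+1)/\sigma^2$. Equation (9) certifies entanglement when

$$\frac{\eta^2}{1-\eta^2}\,k^2\sigma^2>4\bar n(\bar n+1). \tag{17}$$

For an 800 cm$^{-1}$ stretch at 300 K, $\bar n\simeq0.022$. A phase change of one radian per width then requires $\eta>0.29$. At any temperature and any nonzero contrast, a large enough slope suffices.

This example also separates our test from the moment criteria [10,11]. For $\bar n>0$, the diagonal blocks of a moment matrix of fixed order are positive definite. They are independent of $k$ if polynomials in $R$ and $P-k$ are used on surface 2. The off-diagonal blocks are polynomials in $k$ multiplied by $e^{-k^2\sigma^2/2}$. Every such matrix, partially transposed or not, is therefore positive at large $k\sigma$, where Eq. (17) detects the entanglement.

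## IV. Conclusion

We have found conditions under which a KER-dependent fringe proves electronic-nuclear entanglement in a mixed sample. The fringe must vary faster than the local momentum or energy variance permits, and the energy version is insensitive to the unknown phase of the probe. When the reference packet is pure, these tests detect all entanglement and the same measurements give its amount.

The results rest on the readout (3) and on one-dimensional motion during the analysis window. Applying them requires resolving the shape of the packet and controlling the effects of pulse duration and of coupling to other modes. We have not analyzed experimental data, and we do not claim that the scan in Ref. [3] violates the bounds. The additional measurements needed, a second probe intensity and finely spaced delays, are of the kind a pulse shaper already provides.

## Data Availability

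No experimental or numerical data were generated for this work.

## Appendix

**A. Separable imitations.** Let $g(s|R)$ be a probability density for a complex number $s$, with mean $\zeta(R)$ and $\langle|s-\zeta|^2\rangle=w(R)>0$. With $|e_s\rangle=|1\rangle+s|2\rangle$, define the separable state

$$\rho=\int ds\,|e_s\rangle\langle e_s|\otimes|\psi_s\rangle\langle\psi_s|,\qquad \psi_s(R)=\sqrt{n_1(R)\,g(s|R)}\;e^{iS(R)} .$$

Its profiles are $n_1$, $c=n_1\zeta$ and $n_2=n_1(w+|\zeta|^2)$. The choice $S'=J/n_1$ reproduces any current. If $w$ vanishes somewhere, we add an arbitrarily small constant to it and renormalize. Substitution in Eq. (7) gives

$$4\,\delta P^2=\int ds\,\frac{(\partial_Rg)^2}{g}.$$

For $g=(\pi w)^{-1}e^{-|s-\zeta|^2/w}$, this Fisher information is $2|\zeta'|^2/w+(w'/w)^2$. When $w$ is constant, it is twice the minimum in Eq. (9). If $\zeta$ follows a straight line, we use instead a one-dimensional Gaussian of variance $w$ on that line. For constant $w$ this gives $|\zeta'|^2/w$, which is equality in Eq. (9).

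To match prescribed values at one point, take $\zeta$ linear in $R$ and $w$ constant. Take $n_1$ Gaussian with the prescribed value and slope, and adjust its width to normalize $\rho$. An equal mixture of the nuclear kicks $e^{\pm i\kappa R}$ adds $\kappa^2$ to $\delta P^2$ and changes none of the other prescribed values. Every value of $\delta P^2$ allowed by Eq. (9) is therefore reached.

To see why a second intensity is needed, take parallel potentials and constant ionization amplitudes, and absorb the amplitudes into $\chi_1$ and $\chi_2$. With $|e_\theta\rangle=(|1\rangle+e^{-i\theta}|2\rangle)/\sqrt2$, consider the separable state

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\,|e_\theta\rangle\langle e_\theta|\otimes|\chi_1+e^{i\theta}\chi_2\rangle\langle\chi_1+e^{i\theta}\chi_2| .$$

It has the same $\rho_{11}+\rho_{22}$ as Eq. (1) and half the coherence, and the evolution preserves both relations. With further dephasing, it imitates Eq. (1) at all delays whenever the coherence has been reduced by a factor of two or more, up to the overall scale of the yield. This is related to the separability of qubit–qudit states that are invariant under partial transposition [20].

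**B. Local variances.** Write the Taylor expansion of the kernel $\rho_{11}(R+y/2,R-y/2)$ as $\sum_k(iy)^kM_k(R)/k!$, so that $M_0=n_1$ and $M_1=J$. Equation (4) reads

$$\partial_\tau\rho_{11}=\frac i\mu\,\partial_R\partial_y\rho_{11}-i\,[V_1(R+y/2)-V_1(R-y/2)]\,\rho_{11}.$$

Comparing powers of $y$ gives, for $k=0,\dots,3$,

$$M_{k+1}'/\mu=-\partial_\tau M_k-kV_1'M_{k-1}+\tfrac14\delta_{k3}V_1'''M_0 .$$

Since the $M_k$ vanish at the boundary, $n_1(R,\tau)$ determines $M_1,\dots,M_4$ in turn [16]. For $G=H_1$, Eq. (7) contains at most four derivatives of the kernel, so these moments fix $\delta H^2$. For $G=P$, the relations $\langle R|P\rho_{11}|R\rangle=J-in_1'/2$ and $\langle R|P\rho_{11}P|R\rangle=M_2+n_1''/4$ give Eq. (8).

**C. Pure reference packet.** Decompose $\rho$ into unnormalized vectors $|1\rangle|\psi_k\rangle+|2\rangle|\xi_k\rangle$. Let $\chi=\sqrt{n_1/p_1}\,e^{iS}$ with $S'=J/n_1$. Then $\chi'/\chi=\sum_k\psi_k^*\psi_k'/n_1$, and therefore

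$$n_1\,\delta P^2=\sum_k|\chi|^2\,\big|(\psi_k/\chi)'\big|^2 . \tag{18}$$

Hence $\delta P^2\equiv0$ exactly when every $\psi_k$ is proportional to $\chi$, that is, when $\rho_{11}$ is pure.

In that case, write $\psi_k=t_k\chi_1$ with $\sum_k|t_k|^2=1$, and set $\xi=\sum_kt_k^*\xi_k$. Then

$$\rho=|\Psi_0\rangle\langle\Psi_0|+|2\rangle\langle2|\otimes\Big(\sum_k|\xi_k\rangle\langle\xi_k|-|\xi\rangle\langle\xi|\Big), \tag{19}$$

where $|\Psi_0\rangle=|1\rangle|\chi_1\rangle+|2\rangle|\xi\rangle$. The bracket is positive by the Cauchy–Schwarz inequality, and $\zeta=\xi/\chi_1$.

If $\zeta$ is constant, $\Psi_0$ is a product and $\rho$ is separable, so neither bound is violated. Otherwise $\zeta'\ne0$ somewhere. Since $\delta P^2=0$, Eq. (9) is violated there and $\rho$ is entangled.

For the delay test, Eq. (4) shows that $\chi_1$ and $\xi$ evolve under $H_1$ and $H_2$. It follows that

$$(\partial_\tau+i\Delta)\zeta=\frac{i}{2\mu}\,\frac{W'}{\chi_1^2},\qquad W=\chi_1\xi'-\xi\chi_1'=\chi_1^2\zeta' .$$

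Since $\delta H^2=0$, Eq. (10) can hold everywhere only if $W$ is constant. Finite kinetic energy makes $W$ integrable, so this constant is zero and $\zeta$ is constant. This proves the four equivalences. Because $q\neq0$, the violation of Eq. (10) also appears in the raw signals.

To derive Eq. (15), insert $\xi=\tilde\xi/q$ into $2i\mu\,\partial_\tau\xi+\xi''=2\mu V_2\xi$. The result is

$$E-2\beta U=2\mu V_2+\beta'-\beta^2 .$$

The right side does not depend on delay, so subtracting the equation at two delays gives $\beta$. The denominator in Eq. (15) is $2[\ln(\xi(\tau_2)/\xi(\tau_1))]'$. If no pair of delays makes it nonzero anywhere in an interval, $\xi$ has a frozen shape on a subinterval. Excluding that case, Eq. (15) applies on a dense set, and continuity fixes $\beta$ everywhere.

**D. Concurrence.** The concurrence is the infimum of $\sum_kC_k$ over the decompositions in Appendix C, where

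$$C_k=2\sqrt{\|\psi_k\|^2\|\xi_k\|^2-|\langle\psi_k|\xi_k\rangle|^2}.$$

We bound it by projecting onto two nuclear states, as in the matrix-element bounds of Ref. [21]. The functions $\chi$ and $f\chi$ are orthonormal, so Lagrange's identity gives

$$C_k/2\ge|\langle\chi|\psi_k\rangle\langle f\chi|\xi_k\rangle|-|\langle f\chi|\psi_k\rangle\langle\chi|\xi_k\rangle| .$$

Write $\psi_k=\langle\chi|\psi_k\rangle\chi+d_k$, so that $\sum_k\|d_k\|^2=p_1\epsilon$. By the Cauchy–Schwarz inequality, the second terms sum to at most $\sqrt{p_1\epsilon\,p_2}$. The first terms sum to at least

$$\Big|\sum_k\langle\psi_k|\chi\rangle\langle f\chi|\xi_k\rangle\Big|=\Big|\int f^*c\,dR-\sum_k\langle d_k|f^*\xi_k\rangle\Big| .$$

The last sum has modulus at most $(p_1\epsilon\int|f|^2n_2\,dR)^{1/2}$. These estimates hold for every decomposition, which proves Eq. (12).

For pure $\rho_{11}$, take $\chi=\hat\chi_1$, so that every $d_k$ vanishes, and take $f\propto\zeta-\int c\,dR/p_1$. This gives Eq. (14) as a lower bound, which is trivial if $\zeta$ is constant. The decomposition (19) gives the matching upper bound, since $\|\xi\|^2=\int|c|^2/n_1\,dR$ and $\langle\chi_1|\xi\rangle=\int c\,dR$. Equation (16) follows on using $n_2=|\xi|^2/\mathcal V^2$.

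The constant $\lambda$ is the largest number for which

$$\int|\chi|^2|h'|^2dR\ \ge\ \lambda\left[\int|\chi|^2|h|^2dR-\Big|\int|\chi|^2h\,dR\Big|^2\right]$$

holds for all $h$. If $\lambda>0$, setting $h=\psi_k/\chi$, summing over $k$ and using Eq. (18) proves Eq. (13).

For the Gaussian bound, a linear canonical transformation and a shift bring $\Sigma$ to $\sqrt{\det\Sigma}$ times the identity, with zero means. Let $\chi$ be the oscillator ground state in the new variables. The probability $\epsilon$ of lying outside it is at most the mean quantum number, $\sqrt{\det\Sigma}-\tfrac12$. Under a constant force, the variance of $R$ a time $t$ later is $\Sigma_{RR}+2t\,\Sigma_{RP}/\mu+t^2\Sigma_{PP}/\mu^2$, so three delays determine $\Sigma$.
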